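\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Regularity of degenerate Bellman equations]{A maximum principle approach to interior regularity of degenerate Bellman equations in smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Zhou's theorem on the interior regularity of the value function of a degenerate controlled diffusion stopped at the boundary of a domain. The weighted first and second derivative estimates each follow from a computation at a maximum point, with one explicit barrier for the whole domain. No process is differentiated with respect to its starting point. An example shows that the constants must depend on the parameters of the interior condition, which corrects the original statement.
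\end{abstract}

\maketitle

\section{Introduction}

This article is about the Dirichlet problem
\begin{equation}\label{bellman}
\sup_{\alpha\in A}\big[L^\alpha v-c^\alpha v+f^\alpha\big]=0\ \text{ in }D,\qquad v=g\ \text{ on }\partial D,
\end{equation}
where $L^\alpha v=\tr(a^\alpha v_{xx})+(b^\alpha,v_x)$ and the matrices $a^\alpha=\frac12\sigma^\alpha(\sigma^\alpha)^*$ may degenerate. The natural candidate for a solution is the value function
\begin{equation}\label{value}
v(x)=\sup_{\alpha\in\mathfrak A}v^\alpha(x),\qquad
v^\alpha(x)=\E\Big[g(x_\tau)e^{-\phi_\tau}+\int_0^\tau f^{\alpha_t}(x_t)e^{-\phi_t}dt\Big].
\end{equation}
Here
\[
x_t=x+\int_0^t\sigma^{\alpha_s}(x_s)dw_s+\int_0^tb^{\alpha_s}(x_s)ds,\qquad \phi_t=\int_0^tc^{\alpha_s}(x_s)ds,
\]
and $\tau$ is the exit time of $x_t$ from $D$. In the absence of ellipticity, one has to find conditions under which $v$ inherits derivatives from the data.

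Safonov \cite{S77} treated plane domains, Lions \cite{L83} large discount factors, and Krylov \cite{K89} obtained second derivatives bounded up to the boundary for $g\in C^4$. Zhou \cite{Z2} proved weighted interior estimates for $g\in C^{0,1}$ and $g\in C^{1,1}$, assuming nondegeneracy along the normal and an interior condition. His proof constructs first and second quasiderivatives of $x_t$ and proves that difference quotients of perturbed processes converge to them. It then bounds their moments by two families of supermartingales from \cite{Z1}, and patches together the estimates obtained in two overlapping regions.

Here we prove Zhou's theorem by the maximum principle. Three observations keep the proof short. First, a single barrier $B(x,\xi)$ works in all of $D$. Second, it need only be a supersolution up to an error $|\sigma^*B_\xi|^2$, because at a maximum point $B_\xi$ is determined by the solution and this error is absorbed by a Bernstein term. This replaces Girsanov's theorem and the adjoint processes. Third, another Bernstein term absorbs everything for which the second quasiderivative was needed. No result of \cite{Z1,Z2} is used. Apart from textbook facts, we quote only the classical solvability of uniformly elliptic Bellman equations, with no quantitative estimate. The probabilistic method also relies on this solvability; see \cite[Section 5]{Z3}.

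Several ingredients are borrowed. Applying the maximum principle in the variables $(x,\xi)$ is Krylov's idea \cite{K93,K94}. It was developed for Hessian equations in \cite{ITW,I,DS}, where the operator has no explicit dependence on $x$, and Zhou \cite{Z3} expected that his constant coefficient argument could be put in such a form. Our operator $\cL$ is the generator of a diffusion together with its first quasiderivative, and near the boundary we choose its parameters essentially as in \cite{Z1}. Our barrier is modelled on those of \cite{Z1,I}. Bernstein terms were used for Bellman equations in \cite{L81}, and the smoothing of the supremum is the entropy regularization studied for exit problems in \cite{RZ}.

Section 2 states the theorem, Section 3 approximates $v$ by smooth functions, and Section 4 contains the estimates.

We end with notation. We write $u_{(\xi)}=(u_x,\xi)$ and $u_{(\xi)(\xi)}=(u_{xx}\xi,\xi)$. For matrices, $X:Y=\tr(X^*Y)$ and $\|X\|^2=X:X$. By $|u|_{k,D}$ we mean the sum of the $L^\infty(D)$ norms of the generalized derivatives of $u$ of orders $0,\dots,k$. In a smooth domain it is finite exactly when $u\in C^{k-1,1}(\bar D)$. Constants without an index may change from line to line.

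\section{Main results}

Let $w_t$ be a $d_1$-dimensional Wiener process with respect to a complete filtration. Let $A$ be a separable metric space and $\mathfrak A$ the set of measurable adapted $A$-valued processes, called policies. The $d\times d_1$ matrix $\sigma^\alpha(x)$, the vector $b^\alpha(x)$ and the scalars $c^\alpha(x)\ge0$, $f^\alpha(x)$ are Borel in $(\alpha,x)$. Let $D\subset\Rd$ be a bounded $C^3$ domain and let $\psi\in C^3(\bar D)$ satisfy
\[
\psi>0\ \text{ in }D,\qquad \psi=0\ \text{ and }\ |\psi_x|\ge1\ \text{ on }\partial D.
\]
We assume that, for some $K_0\ge1$ and all $\alpha,i,j$,
\begin{equation}\label{data}
L^\alpha\psi\le-1\ \text{ in }D,\qquad
|(\sigma^\alpha)^{ij}|_{2,D},\ |(b^\alpha)^i|_{2,D},\ |c^\alpha|_{2,D},\ |\psi|_{3,D}\le K_0.
\end{equation}
Put $D_\lambda=\{\psi>\lambda\}$ and, for $\xi\ne0$,
\[
\mu(x,\xi)=\inf_{(\xi,\zeta)=1}\sup_{\alpha\in A}(a^\alpha(x)\zeta,\zeta),\qquad
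\mu(x)=\inf_{|\zeta|=1}\sup_{\alpha\in A}(a^\alpha(x)\zeta,\zeta).
\]

\begin{assumption}\label{normal}
For some $\delta_0>0$ and all $\alpha$, we have $(a^\alpha\mathbf n,\mathbf n)\ge\delta_0$ on $\partial D$, where $\mathbf n$ is the unit normal.
\end{assumption}

\begin{assumption}\label{interior}
There are vectors $\rho^\alpha(x)$, scalars $M^\alpha(x)$ and skew-symmetric $d_1\times d_1$ matrices $Q^\alpha(x,y)$, linear in $y$, such that for $\alpha\in A$, $x\in D$ and $|y|=1$,
\begin{equation}\label{ineq}
\begin{split}
\big\|\sigma^\alpha_{(y)}+(\rho^\alpha,y)\sigma^\alpha+\sigma^\alpha Q^\alpha(x,y)\big\|^2
&+2\big(y,b^\alpha_{(y)}+2(\rho^\alpha,y)b^\alpha\big)\\
&\le c^\alpha+M^\alpha(a^\alpha y,y).
\end{split}
\end{equation}
For each $\lambda>0$, the sum $|\rho^\alpha|+\|Q^\alpha\|+|M^\alpha|$ has a finite bound $K_1(\lambda)$ over $\alpha\in A$, $x\in D_\lambda$, $|y|=1$.
\end{assumption}

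\begin{theorem}\label{main}
Under Assumptions \ref{normal} and \ref{interior}, there are positive constants $\lambda=\lambda(d,d_1,K_0,\delta_0)$ and $N=N(d,d_1,K_0,\delta_0,K_1(\lambda))$ with the following properties.
\begin{enumerate}
\item If $|f^\alpha|_{1,D},|g|_{1,D}\le K_0$ for all $\alpha$, then $v\in C^{0,1}_{loc}(D)\cap C(\bar D)$ and, for every $\xi\in\Rd$,
\begin{equation}\label{first}
|v_{(\xi)}|\le N\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\psi^{1/2}}\Big)\quad\text{a.e. in }D.
\end{equation}
\item If, in addition, $|g|_{2,D}\le K_0$ and each $f^\alpha+K_0|x|^2$ is locally convex in $D$, then $v\in C^{0,1}(\bar D)$, $v$ is locally semiconvex and, for every $\xi\ne0$,
\begin{align}
v_{(\xi)(\xi)}&\ge-N\Big(|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}\Big)&&\text{a.e. in }D,\label{lower}\\
v_{(\xi)(\xi)}&\le\frac{N|\xi|^2}{\mu(x,\xi/|\xi|)\,\psi}&&\text{a.e. in }\{x\in D:\mu(x,\xi)>0\}.\label{upper}
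\end{align}
\item If, in addition, $\mu(x)>0$ in $D$, then $v\in C^{1,1}_{loc}(D)$. Moreover, $v$ is the only function in $C^{1,1}_{loc}(D)\cap C(\bar D)$ that equals $g$ on $\partial D$ and satisfies the equation in \eqref{bellman} almost everywhere.
\end{enumerate}
\end{theorem}

In (2), second derivatives are those given by Alexandrov's theorem. A semiconvex function has a second order Taylor expansion at almost every point, and the Hessian of this expansion is the density of the absolutely continuous part of the distributional Hessian \cite[Section 6.4]{EG}.

\begin{remark}
This is Theorem 2.1 of \cite{Z2}, with slightly less smoothness required ($\psi\in C^4$ is assumed there) and with one correction. The arXiv text of \cite{Z2} asserts that $N$ depends only on $d,d_1,K_0$, and in particular not on $\rho,Q,M$. The next remark shows that this is false. We also record the dependence on $\delta_0$, which enters the proof in \cite{Z2} too, through division by $|\sigma^*\psi_x|^2$ near $\partial D$.
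\end{remark}

\begin{remark}
Let $D$ be the unit disc with coordinates $x=(s,t)$. Take $\psi=1-|x|^2$, $c=f=0$, $g=s$ and, for $0<\ve<1$, the single operator
\[
L=(s^2+\ve^2)\partial_s^2+\partial_t^2+11s\,\partial_s,\qquad
\sigma=\sqrt2\begin{pmatrix}s&\ve&0\\0&0&1\end{pmatrix}.
\]
The hypotheses hold with $K_0$ independent of $\ve$, $\delta_0=3/4$, $\rho=0$, $Q=0$ and $M=24\ve^{-2}$. The solution $v$ is smooth and odd in $s$, and $|v|\le1$. Since $Ls=11s$, we have $v\ge s$ for $s\ge0$.

For $s\ge0$, the function $\chi(s)=s(s^2+\ve^2)^{-1/4}$ satisfies $s\chi'\ge\chi/2$ and $(s^2+\ve^2)\chi''\ge-3\chi/2$. Hence $L(\chi\cos2t)\ge0$ in $U=D\cap\{s>0,\ |t|<\pi/4\}$. On $\partial U$ we have $\frac12\chi\cos2t\le v$, because the left side vanishes on the straight parts, and on the arc $\chi\le1<2s$. The maximum principle gives $v_s(0)\ge\frac12\ve^{-1/2}$, so the constant in \eqref{first} blows up as $\ve\to0$. So does the one in \eqref{lower}: by oddness, that inequality bounds $|v_{ss}|$ near the origin, and therefore bounds $v_s(0)$.
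\end{remark}

\section{Auxiliary convergence results}

Call the problem \emph{regular} if $A$ is finite, $\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha,g\in C^\infty(\bar D)$, and each $a^\alpha$ is positive definite on $\bar D$.

We use the following form of the Evans--Krylov theorem (\cite{S88}; see also \cite[Chapter 6]{K87}). Let $D$ be a bounded $C^3$ domain and $g\in C^3(\bar D)$. Let the $a^\alpha$ be uniformly elliptic, $c^\alpha\ge0$, and $a^\alpha,b^\alpha,c^\alpha,f^\alpha$ bounded in $C^2(\bar D)$, all uniformly in $\alpha$. Then \eqref{bellman} has a solution in $C^2(\bar D)$.

\begin{lemma}\label{smooth}
For a regular problem and $0<\theta\le1/|A|$, there is $u\in C^2(\bar D)\cap C^\infty(D)$ such that $u=g$ on $\partial D$ and
\begin{equation}\label{soft}
\sum_{\alpha\in A}e^{F^\alpha/\theta}=1\ \text{ in }D,\qquad\text{where }F^\alpha:=L^\alpha u-c^\alpha u+f^\alpha.
\end{equation}
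Let $\langle\cdot\rangle$ denote the average over $\alpha$ with the weights $e^{F^\alpha/\theta}$. Then
\begin{gather}
-\theta\log|A|\le\max_\alpha F^\alpha\le0,\qquad\langle|F|\rangle\le1,\label{F0}\\
\langle F_x\rangle=0,\qquad\langle F_{(\xi)(\xi)}+F_{(\xi)}^2\rangle\le0.\label{F1}
\end{gather}
\end{lemma}

\begin{proof}
We have $\theta\log\sum e^{F^\alpha/\theta}=\max_p\sum p^\alpha(F^\alpha-\theta\log p^\alpha)$, the maximum being over probability vectors $p$. So \eqref{soft} is a uniformly elliptic Bellman equation with control $p$, and it has a solution in $C^2(\bar D)$. The equation is smooth, so $u\in C^\infty(D)$ by \cite[Lemma 17.16]{GT}.

The first assertion in \eqref{F0} is clear from \eqref{soft}. The second holds because $\langle|F|\rangle/\theta$ is the entropy of the weights, which is at most $\log|A|$. Differentiating \eqref{soft} once and twice gives \eqref{F1}, since $\theta\le1$.
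\end{proof}

\begin{lemma}\label{approx}
Assume the hypotheses of part (1) or part (2) of Theorem \ref{main}, and fix $\lambda>0$. For large $n$ there are regular problems in $D_{1/n}$, with defining function $\psi_n=2(\psi-1/n)$, such that:
\begin{enumerate}
\item[(a)] They satisfy the same hypotheses with $d_1+d$, $2K_0$, $\delta_0/2$ in place of $d_1,K_0,\delta_0$, except that \eqref{ineq} is asserted only in $\{\psi_n>2\lambda\}$, with $\rho,Q,M$ bounded there by $K_1(\lambda)$.
\item[(b)] Their control sets are subsets $A_n\subset A$. There are Borel retractions $\iota_n:A\to A_n$ such that their data $a,b,c,f$ at $\iota_n\alpha$ differ from the original data at $\alpha$ by $o(1)$, uniformly on $A\times D_{1/n}$.
\item[(c)] The functions $u_n$ given by Lemma \ref{smooth} with $\theta=1/(n|A_n|)$ satisfy $\sup_{D_{1/n}}|u_n-v|\to0$.
\end{enumerate}
Moreover, $|v-g|\le C\sqrt\psi$ in $D$ for some constant $C$.
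\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, there are finite sets $A_n$ and Borel retractions $\iota_n$ such that $\sigma,b,c,f$ at $\alpha$ and at $\iota_n\alpha$ differ by at most $1/n$ on $D$. For $\alpha\in A_n$, mollify $\sigma^\alpha,b^\alpha,c^\alpha,f^\alpha,g$ at a scale smaller than the distance from $D_{1/n}$ to $\partial D$. This preserves the bounds and the convexity assumption. It changes $\sigma,b,c$ by $o(1)$ in $C^1$, and $f,g$ by $o(1)$ uniformly. Append the $d$ columns of $n^{-1}I$ to $\sigma^\alpha$, and pad $Q^\alpha$ with zeros. On $D_\lambda\supset\{\psi_n>2\lambda\}$ both sides of \eqref{ineq} have changed by $o(1)$, so adding a constant $o(1)$ to $c^\alpha$ restores the inequality. The rest of (a) and (b) holds for large $n$ by uniform continuity.

To prove (c), adjoin an independent $d$-dimensional Wiener process on a product space, and let policies depend on it. This does not change $v$: by Fubini's theorem, the payoff of such a policy is an average of payoffs of policies in $\mathfrak A$. For a policy $\alpha$ and $x\in D_{1/n}$, let $y_t$, $\tau_n$, $\phi^n_t$ and $v_n^\alpha(x)$ be the trajectory, exit time, discount and payoff in the $n$th problem under the policy $\iota_n\alpha_t$. It\^o's formula and \eqref{data} give, for stopping times $\gamma\le\tau\wedge\tau_n$,
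\begin{equation}\label{exit}
\E(\tau-\gamma)\le\E\psi(x_\gamma),\qquad\E(\tau_n-\gamma)\le2\E\psi(y_\gamma).
\end{equation}
In particular $\E\tau\le K_0$ and $\E\tau_n\le2K_0$. It\^o's formula also gives
\[
u_n(x)-v_n^\alpha(x)=\E\int_0^{\tau_n}|F^{\iota_n\alpha_t}(y_t)|e^{-\phi^n_t}dt\ge0.
\]
Consider the policy that on each interval $[i/l,(i+1)/l)$ equals a maximizer of $F^\alpha(y_{i/l})$ over $A_n$. The $F^\alpha$ are uniformly continuous, so by \eqref{F0} the upper limit of the last expectation as $l\to\infty$ is at most $2K_0/n$. Thus $|u_n-\sup_\alpha v_n^\alpha|\le2K_0/n$.

It remains to show that $v_n^\alpha-v^\alpha\to0$ uniformly in $\alpha$ and $x$. All the estimates below are uniform in both. Fix $T\ge1$ and put $\gamma=\tau\wedge\tau_n\wedge T$. Gronwall's inequality gives $\E\sup_{t\le\gamma}|x_t-y_t|^2\to0$. Hence the two payoffs, computed with $\gamma$ in place of the exit times, differ by $o(1)$. The event $\gamma=T$ has probability at most $K_0/T$, and outside it one of $\psi(x_\gamma),\psi(y_\gamma)$ is at most $1/n$. So \eqref{exit} yields
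\[
\omega:=\E(\tau-\gamma)+\E(\tau_n-\gamma)\le C/T+o(1).
\]
Since the data are bounded and $g$ is Lipschitz, replacing the exit time by $\gamma$ changes either payoff by at most $C(\omega+\sqrt\omega)$. Let $n\to\infty$ and then $T\to\infty$. The same bound for $v^\alpha$ with $\gamma=0$ gives $|v-g|\le C\sqrt\psi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a reduction and three lemmas. Constants $K$ depend only on $d,d_1,K_0,\delta_0$, while constants $N$ may also depend on $K_1(\lambda)$. We usually omit the index $\alpha$.

\begin{remark}\label{reduction}
It suffices to prove \eqref{first}, \eqref{lower} and, in case (2), the bound $|u_x|\le N$ for the function $u$ of Lemma \ref{smooth}, using \eqref{ineq} only in $D_\lambda$ with $\lambda=\lambda(d,d_1,K_0,\delta_0)$. Indeed, apply Lemma \ref{approx} with half of the number $\lambda(d,d_1+d,2K_0,\delta_0/2)$. The estimates then hold for $u_n$ uniformly in $n$, and they pass to $v$ in the sense of distributions. This gives all of parts (1) and (2) except \eqref{upper}. So until the proof of \eqref{upper}, the problem is regular and $u$ solves \eqref{soft}.
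\end{remark}

\begin{lemma}\label{boundary}
We have $|u|\le K$. In case (2) we also have, on $\partial D$,
\[
|u_x|\le K,\qquad|u_{(\xi)(\xi)}|\le K|\xi|^2\ \text{ whenever }\psi_{(\xi)}=0.
\]
\end{lemma}

\begin{proof}
The linear operator $\bar L=\langle L-c\rangle$ satisfies $\bar L\psi\le-1$ and $|\bar Lu|=|\langle F-f\rangle|\le K$. By the maximum principle, $|u|\le K_0+K\psi$, and in case (2) $|u-g|\le K\psi$. In that case $(u-g)_x=\chi\psi_x$ on $\partial D$ with $|\chi|\le K$. Differentiating $u-g=\psi=0$ twice along a curve in $\partial D$ with velocity $\xi$ gives $(u-g)_{(\xi)(\xi)}=\chi\psi_{(\xi)(\xi)}$.
\end{proof}

Fix $\alpha$ and a point $(x,\xi)\in D\times\Rd$, and let a prime denote differentiation in $x$ along $\xi$. Given a number $r$ and a skew-symmetric $d_1\times d_1$ matrix $P$, put
\[
S=\sigma'+r\sigma+\sigma P,\qquad\beta=b'+2rb.
\]
For functions $U(x,\xi)$ define, at the given point,
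\begin{gather*}
\cL U=\tfrac12\sum_{i=1}^{d_1}\big[(\sigma^i,\partial_x)+(S^i,\partial_\xi)\big]^2U+(b,U_x)+(\beta,U_\xi),\\
\Gamma U=\sigma^*U_x+S^*U_\xi.
\end{gather*}
Here $\sigma^i,S^i$ are the columns of $\sigma,S$, treated as constants. Since $\cL$ is used at one point only, no regularity of $r$ and $P$ is needed. We have $\cL U\le0$ at a local maximum, $\cL U=LU$ if $U$ does not depend on $\xi$, and
\[
\cL\Phi(U^1,U^2)=\sum_i\Phi_i\,\cL U^i+\tfrac12\sum_{i,j}\Phi_{ij}\,(\Gamma U^i,\Gamma U^j).
\]

\begin{lemma}\label{commute}
For any function $u(x)$ of class $C^3$, respectively $C^4$, with Hessian $H$,
\begin{align}
\cL u_{(\xi)}={}&(Lu)'+2rLu,\label{c1}\\
\cL u_{(\xi)(\xi)}={}&(Lu)''+4r(Lu)'+r^2\sigma:H\sigma+(2\sigma'+\sigma P):H\sigma P\label{c2}\\
&-(\sigma''+2r\sigma'):H\sigma-(b''+4rb',u_x).\notag
\end{align}
\end{lemma}

\begin{proof}
We have $Lu=\frac12\sigma:H\sigma+(b,u_x)$, and therefore
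\begin{align*}
(Lu)'={}&\tfrac12\sigma:H'\sigma+\sigma':H\sigma+(b,H\xi)+(b',u_x),\\
(Lu)''={}&\tfrac12\sigma:H''\sigma+2\sigma':H'\sigma+\sigma':H\sigma'+\sigma'':H\sigma\\
&+(b,H'\xi)+2(b',H\xi)+(b'',u_x).
\end{align*}
On the other hand,
\begin{align*}
\cL u_{(\xi)}&=\tfrac12\sigma:H'\sigma+S:H\sigma+(b,H\xi)+(\beta,u_x),\\
\cL u_{(\xi)(\xi)}&=\tfrac12\sigma:H''\sigma+2S:H'\sigma+S:HS+(b,H'\xi)+2(\beta,H\xi).
\end{align*}
Substitute $S$ and $\beta$, and use that $\sigma P:X\sigma=0$ for symmetric $X$.
\end{proof}

We now define the barrier. Fix $\Lambda=\Lambda(d,d_1,K_0)$ with $4\|\sigma'\|^2\le\Lambda|\xi|^2$. For a small $\ve>0$ and $j\in\{0,1\}$, put
\begin{gather*}
t=\psi+\ve^4,\qquad h=\int_0^ty^{-1/2}e^{-\Lambda y}dy,\qquad k=\frac1\ve\Big(1-\frac{j\ve^4}{t}\Big),\\
B(x,\xi)=h|\xi|^2+\frac{\psi_{(\xi)}^2}{k}=h|\xi|^2+\ve\Big(1+\frac{j\ve^4}{\psi}\Big)\psi_{(\xi)}^2,\\
z=\psi_{(\xi)}/k,\qquad\cE=|\xi|^2+z^2.
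\end{gather*}
The case $j=1$ gives the weights in the theorem. The case $j=0$ serves only for the bound $|u_x|\le N$. For $j=1$ and $x\in\partial D$, set $B=h|\xi|^2$ if $\psi_{(\xi)}=0$ and $B=\infty$ otherwise. Then $B$ is lower semicontinuous on $\bar D\times\Rd$.

\begin{lemma}\label{barrier}
There is $\lambda=\lambda(d,d_1,K_0,\delta_0)>0$, and there are $\ve>0$ and $N_0\ge1$ depending also on $K_1(\lambda)$, with the following property. For $j\in\{0,1\}$, $\alpha\in A$ and $(x,\xi)\in D\times\Rd$, one can choose $r$ and $P$ so that
\begin{gather}
|r|\le N_0\sqrt{\cE},\qquad\|P\|\le N_0|\xi|,\qquad N_0^{-1}|\xi|^2\le B\le N_0\cE,\label{sizes}\\
\cL B-cB\le-N_0^{-1}\cE+N_0|\sigma^*B_\xi|^2.\label{super}
\end{gather}
Inequality \eqref{ineq} is needed only in $D_\lambda$.
\end{lemma}

\begin{proof}
We take $\ve\le\lambda\le1/2$. The bounds on $B$ are clear from $B=h|\xi|^2+z\psi_{(\xi)}$. Put $\nu=\sigma^*\psi_x=\Gamma\psi$, so that
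\begin{equation}\label{grad}
\tfrac12\sigma^*B_\xi=h\sigma^*\xi+z\nu.
\end{equation}
Let dots denote derivatives in $t$. We have $\ddot h=-(\Lambda+\frac1{2t})\dot h$, $L\psi\le-1$ and $2(\sigma'\nu,\xi)\le\frac12(1+\Lambda|\nu|^2)|\xi|^2$. Hence, for any $r$ and $P$,
\begin{equation}\label{hpart}
\begin{split}
\cL(h|\xi|^2)&=h\,\cL|\xi|^2+\big(\dot hL\psi+\tfrac12\ddot h|\nu|^2\big)|\xi|^2+2\dot h(S\nu,\xi)\\
&\le h\,\cL|\xi|^2-\dot h\Big(\frac12+\frac{|\nu|^2}{4t}\Big)|\xi|^2+2\dot h(r\nu+P\nu,\sigma^*\xi),
\end{split}
\end{equation}
where $\cL|\xi|^2=\|S\|^2+2(\xi,\beta)$.

\emph{The strip $\psi\le\lambda$.} Let $R=\min(1,\operatorname{dist}(x,\partial D))$. Comparing $\psi$ with $(R^2-|\cdot-x|^2)/K$ in the ball of radius $R$ about $x$, and using $L\psi\le-1$, we get $R^2\le K\psi(x)$. Now $|\nu|^2\ge2\delta_0$ on $\partial D$, and the gradient of $|\nu|^2$ is bounded by $K$. So $|\nu|^2\ge\delta_0$ in the strip if $\lambda$ is small. Choose
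\[
q=\dot kz,\qquad r=q-\frac{(\nu',\nu)}{|\nu|^2},\qquad P=\frac{\nu'\nu^*-\nu(\nu')^*}{|\nu|^2}.
\]
Then $|r-q|+\|P\|\le K|\xi|$. By the definition of $\Gamma$ and by \eqref{c1},
\[
\Gamma\psi_{(\xi)}=\nu'+r\nu-P\nu=q\nu,\qquad|\cL\psi_{(\xi)}-2qL\psi|\le K|\xi|.
\]
The chain rule gives
\begin{equation}\label{kpart}
\begin{split}
\cL\frac{\psi_{(\xi)}^2}{k}&=|\nu|^2\Big(\frac{(q-\dot kz)^2}{k}-\frac{\ddot kz^2}{2}\Big)-\dot kz^2L\psi+2z\,\cL\psi_{(\xi)}\\
&\le K|\ddot k|z^2+K|z||\xi|,
\end{split}
\end{equation}
because $q=\dot kz$ and $3\dot kz^2L\psi\le0$.

In the strip $\ve^4\le t\le2\lambda\le1$, and so
\[
h\le2t^{1/2},\quad e^{-\Lambda}\le t^{1/2}\dot h\le1,\quad0\le\dot k\le\ve t^{-3/2},\quad|\ddot k|\le2\ve t^{-5/2}.
\]
Put $Y^2=|\xi|^2+z^2/t$. Then $t|q|\le\ve Y$, and hence
\[
t\big(|r|+\|P\|+\|S\|+|\beta|\big)\le K\lambda Y,\qquad t^2\cL|\xi|^2\le K\lambda Y^2.
\]
Add \eqref{hpart} and \eqref{kpart} and multiply by $t^{3/2}$. With $\kappa=\delta_0e^{-\Lambda}/4$, the result is
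\[
t^{3/2}\cL B\le-\kappa|\xi|^2+K\lambda Y^2.
\]
By \eqref{grad} we have $Y^2\le K(|\xi|^2+t^{-1}|\sigma^*B_\xi|^2)$. We can therefore fix $\lambda$, independently of $\ve$, so small that
\[
t^{3/2}\cL B\le-K^{-1}Y^2+\kappa t^{-1}|\sigma^*B_\xi|^2.
\]
Since $Y^2\ge\cE$, $c\ge0$ and $\ve^4\le t\le1$, this proves \eqref{sizes} and \eqref{super} in the strip for every $\ve\le\lambda$, with $N_0$ depending on $\ve$.

\emph{The region $\psi>\lambda$.} Here $C$ denotes constants of the same type as $N$ that do not depend on $\ve$. Choose $r=(\rho,\xi)$ and $P=Q(x,\xi)$. Then \eqref{ineq} says that $\cL|\xi|^2\le c|\xi|^2+\frac12M|\sigma^*\xi|^2$. In this region
\[
C^{-1}\le h,\dot h\le C,\qquad|z|\le C\ve|\xi|,\qquad\cL(\psi_{(\xi)}^2/k)\le C\ve|\xi|^2.
\]
Using \eqref{hpart} and then \eqref{grad}, we obtain
\begin{align*}
\cL B-cB&\le(C\ve-C^{-1})|\xi|^2+C|\xi||\sigma^*\xi|\\
&\le(C\ve-C^{-1})|\xi|^2+C|\xi||\sigma^*B_\xi|.
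\end{align*}
Fix $\ve$ small and apply Young's inequality. As $\cE\le C|\xi|^2$, this gives \eqref{super}.
\end{proof}

Note that $B$ and $\cE$ do not depend on $\alpha$, although $r$, $P$ and $\cL$ do.

\begin{proof}[Proof of \eqref{first}]
Take $j=1$. The function
\[
W=u_{(\xi)}-B+N_0u^2
\]
is upper semicontinuous on $\bar D\times\Rd$ and tends to $-\infty$ as $|\xi|\to\infty$. So it attains its maximum at some point $(x,\xi)$. We claim that $W\le N$ there.

If $x\in\partial D$, then $\xi$ is tangent to $\partial D$, because $B$ is finite. Thus $u_{(\xi)}=g_{(\xi)}$, and $W\le K|\xi|-N_0^{-1}|\xi|^2+N\le N$.

If $x\in D$, then $B_\xi=u_x$, and consequently $u_{(\xi)}=2B$. For each $\alpha$, take $r,P$ from Lemma \ref{barrier}. From $Lu=F+cu-f$, \eqref{c1} and \eqref{super} we get
\begin{align*}
\cL u_{(\xi)}&\ge F'+2cB-N(1+|F|)\sqrt{\cE},\\
-\cL B&\ge-cB+N_0^{-1}\cE-N_0|\sigma^*u_x|^2,\\
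\cL(N_0u^2)&\ge N_0|\sigma^*u_x|^2-N(1+|F|).
\end{align*}
The left sides add up to $\cL W\le0$. Add the inequalities and average over $\alpha$, using \eqref{F0} and \eqref{F1}. This gives $\cE\le N(1+\sqrt{\cE})$. Hence $\cE\le N$ and $W=B+N_0u^2\le N$.

Thus $u_{(\xi)}\le B+N$ on $D\times\Rd$. Replacing $\xi$ by $s\xi$ and optimizing over $s\in\mathbb R$ gives $|u_{(\xi)}|\le N\sqrt B$, which is \eqref{first}.

In case (2) we have $|u_x|\le K$ on $\partial D$ by Lemma \ref{boundary}. The same argument then applies with $j=0$, and it gives $|u_x|\le N$ in $D$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Take $j=1$, and put
\[
W=|u_x|^2|\xi|^2-u_{(\xi)(\xi)},\qquad H=u_{xx},\qquad G=\|H\sigma\|.
\]
We first estimate $(\cL-c)W$ at an arbitrary point of $D\times\Rd$, with $r,P$ from Lemma \ref{barrier}. Recall that $|u|+|u_x|\le N$, $F\le0$ and $f''\ge-2K_0|\xi|^2$. From $Lu=F+cu-f$ we get
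\[
(Lu)''\le F''+cu_{(\xi)(\xi)}+N\cE,\quad4r(Lu)'\le(F')^2+N\cE,\quad\sigma:H\sigma\le N.
\]
So \eqref{c2} and \eqref{sizes} give
\[
(\cL-c)u_{(\xi)(\xi)}\le F''+(F')^2+N|\xi|G\sqrt{\cE}+N\cE.
\]
Next, $Lu_{x^i}=(Lu)_{x^i}-\sigma_{x^i}:H\sigma-(b_{x^i},u_x)$, and therefore
\[
L|u_x|^2=G^2+2\sum_iu_{x^i}Lu_{x^i}\ge G^2+2(F_x,u_x)-NG-N.
\]
Since $\|S\|+|\beta|\le N\sqrt{\cE}$, it follows that
\begin{align*}
\cL(|u_x|^2|\xi|^2)&=|\xi|^2L|u_x|^2+|u_x|^2\cL|\xi|^2+4(\sigma^*Hu_x,S^*\xi)\\
&\ge|\xi|^2G^2+2|\xi|^2(F_x,u_x)-N|\xi|G\sqrt{\cE}-N\cE.
\end{align*}
Subtract, apply Young's inequality, and average over $\alpha$. By \eqref{F1},
\begin{equation}\label{sub}
\big\langle(\cL-c)W\big\rangle\ge\tfrac12|\xi|^2\langle G^2\rangle-N\cE.
\end{equation}

Let $m$ be the maximum of the upper semicontinuous function $W^+/B$ on $\bar D\times\{|\xi|=1\}$, attained at $(x,\xi)$. It suffices to show that $m\le N$, for then $-u_{(\xi)(\xi)}\le W\le NB$, which is \eqref{lower}. We may assume that $m\ge16N_0$.

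If $x\in\partial D$, then $\xi$ is tangent, and $m\le N$ by Lemma \ref{boundary}. If $x\in D$, then by homogeneity $W-mB$ has a maximum over $D\times\Rd$ at $(x,\xi)$, equal to zero. Hence $mB_\xi=W_\xi=2|u_x|^2\xi-2H\xi$, and
\[
m^2|\sigma^*B_\xi|^2\le(8G^2+N)|\xi|^2.
\]
Together with \eqref{super} and $m\ge16N_0$, this gives, for every $\alpha$,
\[
(\cL-c)W\le m(\cL-c)B\le-mN_0^{-1}\cE+\tfrac12|\xi|^2G^2+N\cE.
\]
Averaging and comparing with \eqref{sub}, we get $m\le N$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
We return to the original problem. Let $x$ be a point at which $v$ has a second order Taylor polynomial $p$. For $\eta>0$, the function $v-p-\eta|\cdot-x|^2$ has a strict local maximum at $x$. So $u_n-p-\eta|\cdot-x|^2$ has local maxima at points $x_n\to x$. Use \eqref{F0} at $x_n$ and Lemma \ref{approx}(b), and let $n\to\infty$ and then $\eta\to0$. We find that the supremum in \eqref{bellman} is nonnegative at $x$. Local minima of $u_n-p+\eta|\cdot-x|^2$ give the opposite inequality. Thus $v$ satisfies the Bellman equation almost everywhere.

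The rest is the linear algebra used in \cite{Z2}. At almost every point, $\tr(a^\alpha v_{xx})\le N$ for all $\alpha$ by the equation, and $V=v_{xx}+N\psi^{-1}I$ is positive definite by \eqref{lower} if $N$ is large. Put $\zeta=V\xi/(V\xi,\xi)$. Then $(\xi,\zeta)=1$, and $V\ge(V\xi,\xi)\zeta\zeta^*$ by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{algebra}
\mu(x,\xi)\,v_{(\xi)(\xi)}\le(V\xi,\xi)\sup_\alpha(a^\alpha\zeta,\zeta)\le\sup_\alpha\tr(a^\alpha V)\le N/\psi.
\end{equation}
Since $\mu(x,\xi)=|\xi|^{-2}\mu(x,\xi/|\xi|)$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of part (3)]
The function $\mu(x)$ is continuous, so it has a positive lower bound on each compact subset of $D$. By Lemma \ref{approx}(b), so do the corresponding functions of the approximating problems, uniformly for large $n$. Since $F^\alpha\le0$, the argument for \eqref{algebra} applies to $u_n$. Also $\mu(x,\xi)\ge\mu(x)$ for $|\xi|=1$. Hence the Hessians of the $u_n$ are locally bounded, uniformly in $n$, and $v\in C^{1,1}_{loc}(D)$. We have already shown that $v$ solves \eqref{bellman} almost everywhere.

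For uniqueness we use Bony's maximum principle, in the following form (apply \cite[Lemma A.3]{CIL} to $U-|x-x_0|^4$). If $U\in C^{1,1}_{loc}$ has a local maximum at $x_0$, then outside any given null set there are points $x_i\to x_0$ with $U_x(x_i)\to0$ and $U_{xx}(x_i)\le o(1)I$.

Let $v_1,v_2$ be two solutions, let $\eta>0$, and put $U=v_1-v_2-\eta\psi$. Then $U=0$ on $\partial D$ and $\sup_\alpha(L^\alpha-c^\alpha)U\ge\eta$ almost everywhere. If $U$ had a positive maximum, this supremum would be at most $o(1)$ at the points $x_i$, a contradiction. So $v_1-v_2\le\eta\psi$. Let $\eta\to0$ and interchange $v_1$ and $v_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} S. Dinew and M. Sroka, \emph{A priori estimates for the complex Monge--Amp\`ere equation after Krylov}, arXiv:2507.21729.

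\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{I} N. M. Ivochkina, \emph{Weakly first-order interior estimates and Hessian equations}, J. Math. Sci. (N.Y.) 143 (2007), 2875--2882.

\bibitem{ITW} N. M. Ivochkina, N. S. Trudinger and X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations 29 (2004), 219--235.

\bibitem{K87} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{K89} N. V. Krylov, \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989), 66--96.

\bibitem{K93} N. V. Krylov, \emph{Interior first-order derivative estimates for solutions of nonlinear degenerate elliptic equations with constant coefficients}, Comm. Partial Differential Equations 18 (1993), 1--40.

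\bibitem{K94} N. V. Krylov, \emph{Weak interior second order derivative estimates for degenerate nonlinear elliptic equations}, Differential Integral Equations 7 (1994), 133--156.

\bibitem{L81} P.-L. Lions, \emph{R\'esolution analytique des probl\`emes de Bellman--Dirichlet}, Acta Math. 146 (1981), 151--166.

\bibitem{L83} P.-L. Lions, \emph{Optimal control of diffusion processes and Hamilton--Jacobi--Bellman equations, III}, Coll\`ege de France Seminar, Vol. V, Pitman, 1983.

\bibitem{RZ} C. Reisinger and Y. Zhang, \emph{Regularity and stability of feedback relaxed controls}, SIAM J. Control Optim. 59 (2021); arXiv:2001.03148.

\bibitem{S77} M. V. Safonov, \emph{On the Dirichlet problem for Bellman's equation in a plane domain}, Math. USSR-Sb. 31 (1977), 231--248.

\bibitem{S88} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989), 597--612.

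\bibitem{Z1} W. Zhou, \emph{Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations}, arXiv:1112.5689.

\bibitem{Z2} W. Zhou, \emph{A probabilistic approach to interior regularity of fully nonlinear degenerate elliptic equations in smooth domains}, arXiv:1112.5692.

\bibitem{Z3} W. Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, I: Bellman equations with constant coefficients}, arXiv:1302.7062.

\end{thebibliography}

\end{document}
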